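\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}

\title{Existence of Recursive Equilibrium on the Natural State Space with Unbounded Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a general existence theorem for recursive equilibria that depend only on current asset holdings and current shocks. It covers models in which the state enters a single equilibrium equation, through one long-lived asset and any number of one-period assets. Persistent shocks may be correlated and unbounded. We require transitory shocks with a density, which may be arbitrarily small, but neither monotonicity nor noise in asset holdings. The proof rests on a new averaging inequality for discontinuous selections. We obtain recursive equilibria in the Lucas asset pricing model with two consumers and incomplete markets, and in the overlapping generations model with three-period lives. With a single asset and ergodic shocks, these equilibria have an ergodic distribution without sunspots.
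\end{abstract}

\section{Introduction}
Recursive methods describe a dynamic economy by time-invariant functions of its current state. With a single decision maker they are justified by the theory of the Bellman equation, see \cite{SLP}. \cite{RZ} extends that theory to unbounded utility and to correlated and unbounded shocks, and obtains equilibrium prices in the representative consumer economy of \cite{Lucas}. Applied work uses the same methods when consumers differ and markets are incomplete. For instance, \cite{HL} and \cite{JKS} compute prices and trades in Lucas economies with two consumers as functions of the \emph{natural state}, that is, of asset holdings and shocks.

The existence of such functions is a long-standing problem. Each consumer's Bellman equation now takes as data a price function and a law of motion which are themselves unknown, and the system need not have a solution. Counterexamples for several classes of economies are given in \cite{KS}, \cite{Santos} and \cite{KP}. \cite{DGMM} recover a Markov equilibrium by enlarging the state, and an ergodic one by adding sunspots. Results on the natural state space use monotonicity or gross substitution (\citealp{Coleman}; \citealp{GK}), restrictions on the size of Lipschitz constants \citep{RW}, or genericity with many consumers in each generation \citep{CS}.

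The closest work is \cite{BKK}, which builds on the theory of stochastic games in \cite{NR} and \cite{Duggan}; see also \cite{HS}. That approach allows any number of consumers. However, it requires the law of the next state to depend continuously, in total variation, on current decisions. This fails for a tree whose shares are simply carried over to the next period.

Two difficulties arise in that case. First, the equilibrium conditions of a given period may have several solutions and no continuous selection, whereas continuous expectations are needed to solve the conditions of the preceding period. Averaging over an income shock restores continuity for one period. The second difficulty is to keep it over an infinite horizon. If the state were cash, a change of state would be a translation of the shock, and the modulus of continuity would be uniform. This is exploited in \cite{HarrisLaibson}, who also work with functions of bounded variation. But a share is multiplied by its endogenous price, and the Lipschitz bound on expectations may then deteriorate at every iteration.

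We overcome this with an estimate that is sublinear. If tomorrow's expectations have total variation $V\ge1$, today's solutions can be selected so that their average has total variation at most $C\sqrt V$. The map $V\mapsto C\sqrt V$ leaves a bounded interval invariant however large $C$ is. For this reason the transitory shock can be arbitrarily small and the persistent shock unbounded. The exponent $1/2$ recalls the averaging lemmas of kinetic theory \citep{GLPS}, although our proof is elementary and does not use them. From \cite{RZ} we take the idea of controlling Carath\'eodory functions uniformly in the endogenous variable and in mean in the shock. The weak compactness and purification arguments come from the papers on stochastic games cited above.

Section \ref{S:FP} proves the averaging inequality and a fixed point theorem. Section \ref{S:RE} contains the main result, Theorem \ref{T:main}. Section \ref{S:App} applies it to the Lucas economy with two consumers and to an overlapping generations economy. There we also show that, with a single tree and relative risk aversion at most one, the Lucas economy has a continuous recursive equilibrium without any transitory shock. Section \ref{S:Con} concludes. Appendix \ref{A:proofs} proves two auxiliary lemmas, and Appendix \ref{A:ex} shows that Theorem \ref{T:main} is false without the transitory shock.

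\section{Averaging and Fixed Points}\label{S:FP}
We write $|\cdot|$ for the Euclidean norm, $\TV$ for total variation and $\Lip$ for the Lipschitz constant. Throughout, $\phi$ is a probability density of bounded variation on $\R$ that vanishes outside $(0,1)$, and $\Phi$ is its distribution function. A function $\psi:[0,1]\to\R$ is \emph{$K$-semiconvex} if $\Lip\psi\le K$ and $\psi(\theta)+K\theta^2/2$ is convex. This property is preserved by suprema. It implies that the right derivative satisfies $\TV\psi'\le4K$, since $\psi'+K\theta$ is nondecreasing with values in $[-K,2K]$.

\begin{lemma}\label{L:avg}
Let $K\ge1$ and let $N\ge1$ be an integer. Let $h:[0,1]\times[0,N]\to\R$ be continuous and $K$-semiconvex in its first variable, with $h(\theta,0)\le0$ and $h(\theta,N)\ge1$. Let $g:[0,1]\times[0,N]\to\R^n$ be bounded by $K$ and $K$-Lipschitz in each variable. Define
\[
\tau(\theta,\xi)=\min\{t:h(\theta,t)=\xi\},\qquad
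f(\theta)=\int_0^1g(\theta,\tau(\theta,\xi))\,\phi(\xi)\,d\xi .
\]
Then $\Lip f\le CK^2N$ and $\TV f\le CK^2\sqrt N$, where $C$ depends only on $\phi$.
\end{lemma}

\begin{proof}
Let $\bar h(\theta,t)=\max_{t'\le t}h(\theta,t')$. The distribution function of $\tau(\theta,\cdot)$ is
\[
R(\theta,t)=\Phi(\bar h(\theta,t))=\int(\bar h(\theta,t)-c)^+\,d\phi(c).
\]
The integrand is $K$-semiconvex in $\theta$. Hence, with $B=K\TV\phi$, the function $R(\cdot,t)$ is $B$-Lipschitz and its right derivative has variation at most $4B$.

Fix $\theta<\theta'$ and write $D\psi=\psi(\theta')-\psi(\theta)$. Integration by parts in $t$ gives
\begin{equation}\label{e:Df}
|Df|\le K(\theta'-\theta)+\Big|\int_0^NDR(\cdot,t)\,\partial_tg(\theta,t)\,dt\Big| ,
\end{equation}
so $\Lip f\le K+BKN$.

For $j=0,\dots,N-1$ and $j\le t<j+1$, let
\[
r_j=R(\cdot,j+1)-R(\cdot,j),\qquad \psi_t=R(\cdot,t)-R(\cdot,j).
\]
Then $0\le\psi_t\le r_j$, $\sum_jr_j=1$ and $R(\cdot,t)=\sum_{i<j}r_i+\psi_t$. The integral in \eqref{e:Df} therefore equals
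\[
\sum_jDr_j\,\big(g(\theta,N)-g(\theta,j+1)\big)+\int_0^ND\psi_t\,\partial_tg(\theta,t)\,dt .
\]
Summing \eqref{e:Df} over a partition of $[0,1]$, we get
\begin{equation}\label{e:TVf}
\TV f\le K+2K\sum_j\TV r_j+K\int_0^N\TV\psi_t\,dt .
\end{equation}

We now use an interpolation of Landau--Kolmogorov type. Let $\psi$ be $r_j$, or $\psi_t$ with $j\le t<j+1$. Divide $[0,1]$ into $J$ intervals $I$ of length $1/J$. If $\psi'$ changes sign on $I$, then $|\psi'|\le\TV_I\psi'$ on $I$. If it does not, then $\psi$ is monotone and nonnegative on $I$, so $\int_I\psi\ge\inf_I|\psi'|/(2J^2)$. In both cases $|\psi'|\le2J^2\int_I\psi+\TV_I\psi'$ on $I$. Since $\TV\psi'\le8B$,
\[
\TV\psi\le\varepsilon_j:=2J\int_0^1r_j+\frac{8B}J .
\]
Now $\sum_j\varepsilon_j=2J+8BN/J$, and \eqref{e:TVf} gives $\TV f\le K+3K\sum_j\varepsilon_j$. Take $J=\lceil\sqrt N\rceil$.
\end{proof}

Let $X=[0,1]^{k+1}$, where $k\ge0$. Let $Z$ be a Borel subset of a Euclidean space and $Q$ a transition function on $Z$. Suppose that every $Q(z,\cdot)$ has a density $q_z$ with respect to a fixed probability $\lambda$. We write $Qf(x,z)=\int f(x,z')Q(z,dz')$.

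For each $z$, let $\F(z)$ be a compact convex subset of $C(X;\R^n)$ whose elements are bounded by $K(z)$, where $K\ge1$ is Borel and $QK<\infty$. Let $\F$ be the set of Borel functions $f:X\times Z\to\R^n$ with $f(\cdot,z)\in\F(z)$ for all $z$.

\begin{theorem}\label{T:FP}
Let $\F\neq\emptyset$. Suppose that convex sets $T_z(M)\subseteq\F(z)$ are given for $M\in Q\F$ and $z\in Z$, such that
\begin{enumerate}[(I)]
\item for each $M$, some $f\in\F$ satisfies $f(\cdot,z)\in T_z(M)$ for $\lambda$-a.e.\ $z$;
\item for each $z$, if $M_j(\cdot,z)\to M(\cdot,z)$ and $\psi_j\to\psi$ uniformly, with $\psi_j\in T_z(M_j)$, then $\psi\in T_z(M)$.
\end{enumerate}
Then there is $f\in\F$ with $f(\cdot,z)\in T_z(Qf)$ for $\lambda$-a.e.\ $z$.
\end{theorem}

\begin{proof}
Identify $f$ with the class of $f/K$ in $L^2(dx\otimes\lambda;\R^n)$. The function $Qf$ depends only on this class. On the compact set $\F(z)$, convergence in $L^2(dx)$ is the same as uniform convergence. Hence a norm convergent sequence in $\F$ has a subsequence that converges uniformly in $x$ for a.e.\ $z$. Its limit belongs to $\F$ after modification on a null set of $z$. Thus $\F$ is closed, bounded and convex, and so it is compact and metrizable in the weak topology.

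Let $f_j\to f$ weakly. We claim that $Qf_j(\cdot,z)\to Qf(\cdot,z)$ uniformly, for every $z$. The functions $f_j(\cdot,z')$ are equicontinuous for each $z'$ and bounded by $K(z')$. By dominated convergence, the functions $Qf_j(\cdot,z)$ are equicontinuous, and they are uniformly bounded. Their integrals over any rectangle converge to that of $Qf(\cdot,z)$, because $|f_j/K|\le1$ and $Kq_z\in L^1(\lambda)$. The claim follows.

Let $\mathbf T(f)$ be the set of $f'\in\F$ with $f'(\cdot,z)\in T_z(Qf)$ a.e. It is nonempty and convex. Suppose that $f_j\to f$ and $f_j'\to f'$ weakly, with $f'_j\in\mathbf T(f_j)$. By the claim, (II) and the compactness of $\F(z)$, the distance from $f'_j(\cdot,z)$ to the closed convex set $T_z(Qf)$ tends to zero for a.e.\ $z$. The same holds for convex combinations of the tails of $\{f'_j\}$. By Mazur's Lemma, some such combinations converge to $f'$ in norm, so $f'\in\mathbf T(f)$. The Kakutani--Fan--Glicksberg Theorem gives a fixed point of $\mathbf T$.
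\end{proof}

\section{Recursive Equilibrium}\label{S:RE}
The endogenous state is $x=(\theta,b)\in X=[0,1]\times[0,1]^k$. One may think of $\theta$ as holdings of a long-lived asset and of $b$ as holdings of one-period assets. The persistent shock $z$ has transition function $Q$. The transitory shock is $\xi=(\xi_0,\eta)\in\Xi=(0,1)\times(0,1)^k$. It is i.i.d.\ and independent of the process $\{z_t\}$. Its components are independent with density $\phi$, and $\nu$ denotes its law.

The current decision is a point $a\in A=[-1,2]^{k+1}$, and the next state $y(a)$ is the projection of $a$ onto $X$. The part of $a$ outside $X$ records the multipliers of binding constraints, as in \cite{GZ}. The equilibrium conditions of a period are written
\[
H(x,a,m,z)=\xi,\qquad H=(H_0,\dots,H_k),
\]
where $m\in\R^n$ is the conditional expectation of next period's value of a vector $G(\theta,a,m,z)$. Typically, $G$ lists the marginal utilities of asset payoffs.

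A priori bounds on $G$ and on its expectation are described by the sets
\[
\Gamma(x,z)=\{g\in\R^n:L(x)g\le\kappa(z)\},\qquad
\overline\Gamma(x,z)=\{m\in\R^n:L(x)m\le Q\kappa(z)\},
\]
where $L$ is a continuous matrix function and $\kappa$ is a vector function. The functions $H$ and $G$ are Borel, and they need only be defined for $(a,m)$ in
\[
D(z)=\{(a,m):a\in A,\ m\in\overline\Gamma(y(a),z)\}.
\]

\begin{definition}
A recursive equilibrium is a pair of Borel functions $M:X\times Z\to\R^n$ and $\alpha:X\times Z\times\Xi\to A$ such that, for all $(x,z,\xi)$, $M(x,z)\in\overline\Gamma(x,z)$ and
\begin{gather*}
H\big(x,\alpha,M(y(\alpha),z),z\big)=\xi,\\
M(x,z)=\int_Z\int_\Xi G\big(\theta,\alpha',M(y(\alpha'),z'),z'\big)\,\nu(d\xi')\,Q(z,dz'),
\end{gather*}
where $\alpha=\alpha(x,z,\xi)$ and $\alpha'=\alpha(x,z',\xi')$.
\end{definition}

Our first hypothesis concerns the persistent shock.
\begin{enumerate}
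\item[(B1)] Every $Q(z,\cdot)$ is absolutely continuous with respect to a probability $\lambda$. There is a Borel function $\omega\ge1$ on $Z$ such that, for every $r>0$, $Q(\omega^r)\le c_r\,\omega^{3r/2}$ for some finite $c_r$.
\end{enumerate}
A Borel function on $Z$ is \emph{moderate} if its norm is at most $C\omega^r$ for some $C,r>0$. A positive function is \emph{tempered} if it and its reciprocal are moderate. Both classes are closed under sums and products. They are also closed under $Q$, since $Q\psi\ge1/Q(1/\psi)$ for $\psi>0$.

\begin{example}\label{E:VAR}
Any finite Markov chain satisfies (B1) with $\omega=1$. So does any $Q$ with densities, and the moderate functions are then the bounded ones. For an unbounded case, let $z_{t+1}=Bz_t+\epsilon_{t+1}$, where the innovations are i.i.d.\ nondegenerate Gaussian and $B$ has spectral radius at most one. Choose a norm with $\|B\|\le3/2$. Then (B1) holds with $\omega(z)=e^{\|z\|}$, and exponentials of affine functions of $z$ are tempered.
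\end{example}

The remaining hypotheses are understood for all $x\in X$, $z\in Z$ and $(a,m)\in D(z)$.
\begin{enumerate}
\item[(B2)] The function $\kappa$ is moderate, and there is a moderate $g^0$ with $g^0(z)\in\Gamma(x,z)$. If $H(x,a,m,z)\in\Xi$, then $G(\theta,a,m,z)\in\Gamma(x,z)$.
\item[(B3)] $H_1,\dots,H_k$ do not depend on $x$, and $H_0=h(\theta,a,m,z)-b\cdot s(z)$.
\item[(B4)] There is a moderate $K\ge1$ that bounds $|g^0|$, $|s|$ and $|G|$. On $[0,1]\times D(z)$, the functions $G,H_1,\dots,H_k$ are $K(z)$-Lipschitz, and $h$ is continuous and $K(z)$-semiconvex in $\theta$.
\item[(B5)] For $j\ge1$, $H_j\le0$ if $a_j=-1$, and $H_j\ge1$ if $a_j=2$. The same holds for $j=0$ at points where $(H_1,\dots,H_k)\in(0,1)^k$.
\end{enumerate}
No constant in these hypotheses has to be small. When there is one endogenous state variable, so that $k=0$, (B3) is no restriction.

Fix $z$ and a continuous $M:X\to\R^n$ with $M(x)\in\overline\Gamma(x,z)$ for all $x$. Let
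\[
S(x,z,\xi;M)=\{a\in A:H(x,a,M(y(a)),z)=\xi\}.
\]
Let $J(x,z;M)$ be the set of integrals $\int G(\theta,a(\xi),M(y(a(\xi))),z)\,\nu(d\xi)$, where $a(\cdot)$ ranges over the Borel selections of $S$. By (B2), $J(x,z;M)\subseteq\Gamma(x,z)$. For a function on $X$, the symbols $\Lip_b$, $\Lip_\theta$ and $\TV_\theta$ refer to the indicated variable, with a supremum over the other one. The next lemma is deduced from Lemma \ref{L:avg} in Appendix \ref{A:proofs}.

\begin{lemma}\label{L:sel}
Assume (B3)--(B5). Let $M$ as above be Lipschitz, with $\Lip_bM\le\Lambda$ and $\TV_\theta M\le V$, where $\Lambda,V\ge1$. Put $K=K(z)$ and $\ell=(K\Lambda)^kV$. Then $S(x,z,\xi;M)$ is nonempty for all $x$ and $\xi$, and there is a function $f$ with $f(x)\in J(x,z;M)$ for all $x$ and
\begin{equation}\label{e:bounds}
\Lip_bf\le C_0K^2,\qquad\Lip_\theta f\le C_0K^2\ell,\qquad\TV_\theta f\le C_0K^2\sqrt\ell .
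\end{equation}
The constant $C_0\ge1$ depends only on $k$ and $\phi$. If $k=0$, one may take for $f$ the integral of $G$ along the selection $\min S$.
\end{lemma}

\begin{theorem}\label{T:main}
Assume (B1)--(B5).
\begin{enumerate}[(a)]
\item There is a recursive equilibrium, and $M(\cdot,z)$ is Lipschitz for every $z$.
\item If $k=0$, there is a recursive equilibrium in which $\alpha$ is always the smallest solution of the equilibrium equation. In this equilibrium, for every invariant probability $\pi$ of $Q$, the Markov process $(x_t,z_t)$ has an invariant probability with marginal $\pi$. It can be chosen ergodic if $\pi$ is ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct an invariant class of functions. Let $\Lambda=C_0Q(K^2)$. Choose $C_1$ and $r>0$ with $C_0K^2(K\Lambda)^{k/2}\le C_1\omega^r$, and put
\[
C_2=\max\{1,(C_1c_{4r})^2\},\qquad V=C_2\,\omega^{6r},\qquad\ell=(K\Lambda)^kV .
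\]
By (B1),
\begin{equation}\label{e:close}
Q\big(C_0K^2\sqrt\ell\,\big)\le C_1\sqrt{C_2}\,Q(\omega^{4r})\le C_1c_{4r}\sqrt{C_2}\,\omega^{6r}\le V .
\end{equation}
Let $\F(z)$ be the set of functions $f$ on $X$ that satisfy $f(x)\in\Gamma(x,z)$, $|f|\le K(z)$ and \eqref{e:bounds} at $z$. It is convex, and it is compact by the Arzel\`a--Ascoli Theorem. Also $g^0\in\F$.

Let $M=Qf$ with $f\in\F$. Then $M(x,z)\in\overline\Gamma(x,z)$, and $M(\cdot,z)$ is Lipschitz because $K^2\ell$ is moderate. Moreover, $\Lip_bM(\cdot,z)\le\Lambda(z)$ and, by \eqref{e:close}, $\TV_\theta M(\cdot,z)\le V(z)$. So Lemma \ref{L:sel} applies to $M(\cdot,z)$ and yields an element of $\F(z)$. In the arguments of $S$ and $J$ we abbreviate $M(\cdot,z)$ to $M$.

(a) Define
\[
T_z(M)=\{\psi\in\F(z):\psi(x)\in J(x,z;M)\text{ for all }x\}.
\]
We have just seen that this set is nonempty. Since $\nu$ is atomless, $J(x,z;M)$ is compact and convex \citep{Aumann}, with support function
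\[
\sigma(v,x,z;M)=\int_\Xi\ \max_{a\in S(x,z,\xi;M)}v\cdot G\big(\theta,a,M(y(a),z),z\big)\,\nu(d\xi).
\]
Hence $T_z(M)$ is convex. Suppose that $(v_j,x_j)\to(v,x)$ and $M_j(\cdot,z)\to M(\cdot,z)$ uniformly. Limit points of elements of $S(x_j,z,\xi;M_j)$ belong to $S(x,z,\xi;M)$. So Fatou's Lemma gives $\limsup_j\sigma(v_j,x_j,z;M_j)\le\sigma(v,x,z;M)$, which proves (II).

The same inequality shows that $\psi\in\F(z)$ lies in $T_z(M)$ as soon as $v\cdot\psi(x)\le\sigma(v,x,z;M)$ for all rational $(v,x)$. The correspondence $S$ is measurable in $(x,z,\xi)$, being the zero set of a Carath\'eodory function on the compact set $A$. By the Measurable Maximum Theorem, $\sigma$ is Borel in $z$. Thus $z\mapsto T_z(M)$ has a Borel graph in $Z\times C(X;\R^n)$, and the von Neumann--Aumann Selection Theorem gives (I).\footnote{For these two theorems, and for Filippov's Theorem used below, see \citet[Chapter 18]{AB}.}

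Theorem \ref{T:FP} provides $f\in\F$ and a Borel set $Z_0$ with $\lambda(Z_0)=1$ such that, for $M=Qf$, we have $f(x,z)\in J(x,z;M)$ on $X\times Z_0$. We now use the following theorem of \cite{Mertens}. If $N(e,\xi)\subseteq\R^n$ is a bounded measurable correspondence with nonempty compact values, then any measurable selection of $e\mapsto\int N(e,\xi)\nu(d\xi)$ is the integral of a jointly measurable selection of $N$. Apply it with $e=(x,z)$ to the set of values of $G/K$ on $S$. By Filippov's Implicit Function Theorem, there is a Borel selection $\alpha$ of $S$ on $X\times Z_0\times\Xi$ along which $G$ integrates to $f(x,z)$. For $z\notin Z_0$, take any Borel selection of $S$. Since $Q(z,Z_0)=1$ for every $z$, the pair $(M,\alpha)$ is a recursive equilibrium.

(b) Let $\alpha=\min S(x,z,\xi;M)$, and let $T_z(M)$ now consist only of the integral of $G$ along $\alpha$. It belongs to $\F(z)$ by Lemma \ref{L:sel}. By (B5), $\alpha\le a$ if and only if
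\[
\xi\le\overline H(x,a,z):=\max_{a'\le a}H\big(x,a',M(y(a'),z),z\big).
\]
So $\alpha$ is Borel, which gives (I). The distribution function of $\alpha(x,z,\cdot)$ is $\Phi(\overline H(x,\cdot,z))$. Therefore its law is weakly continuous in $x$, and also with respect to uniform convergence of $M(\cdot,z)$. Under such convergence $G(\theta,a,M(y(a),z),z)$ converges uniformly in $a$, and (II) follows. Theorem \ref{T:FP} yields the equilibrium.

The transition operator of $(x_t,z_t)$ is
\[
P\psi(x,z)=\int Q\psi\big(y(\alpha(x,z,\xi)),z\big)\,\nu(d\xi).
\]
By the weak continuity just noted, $P$ preserves the class of bounded Borel functions that are continuous in $x$. The probabilities on $X\times Z$ with marginal $\pi$ form a convex set, which is compact in the weak topology generated by this class \citep{Valadier}. The adjoint of $P$ maps this set continuously into itself. By the Schauder--Tychonoff Theorem, its fixed points form a nonempty compact convex set. Take an extreme point of that set. If $\pi$ is ergodic, the terms of any decomposition of this point into two invariant probabilities have marginal $\pi$. Hence it is extreme among all invariant probabilities, that is, ergodic.
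\end{proof}

\section{Applications}\label{S:App}
Hypothesis (B1) is in force throughout this section. We usually omit the argument $z$.

\subsection{Asset prices with incomplete markets}
Two infinitely lived consumers, $i=1,2$, trade $k+1$ assets at prices $p=(p_0,\dots,p_k)$. Asset $0$ is a tree in unit supply with dividend $d_0(z)$, and it cannot be sold short. Assets $j=1,\dots,k$ are one-period securities in zero net supply, such as bonds, with payoffs $d_j(z)\ge0$. Units are chosen so that the short-sale limit on each security is $1/2$.

We measure positions from these limits. Thus holdings are $x^1=x$ and $x^2=\one-x$, and new holdings are $y^1=y$ and $y^2=\one-y$. Put
\[
d=(d_0,\dots,d_k),\qquad\delta=(p_0+d_0,d_1,\dots,d_k),\qquad o=(0,\tfrac12,\dots,\tfrac12).
\]
The budget constraint is
\begin{equation}\label{e:budget}
c_i+p\cdot(y^i-o)=e_i(z)+\zeta_i\Delta(z)+x^i\cdot\delta,\qquad c_i\ge0,\quad y^i\ge0,
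\end{equation}
where $\zeta_1=\xi_0$ and $\zeta_2=1-\xi_0$. So a part $\Delta$ of labor income is divided at random, and $e_i$ is the rest of labor income, net of the largest possible debt payment. Total resources are $Y=e_1+e_2+\Delta+\one\cdot d$. Preferences are given by
\begin{equation}\label{e:pref}
\E\sum_{t=0}^\infty\beta_i^t\big[u_i(c_{i,t})+\chi_i(z_t)\,(0,\eta_t)\cdot y^i_t\big],\qquad \chi_1=\chi,\quad\chi_2=0 .
\end{equation}
The second term is a transitory convenience yield of consumer $1$ on the one-period securities. It is absent when the tree is the only asset. Both $\Delta$ and $\chi$ may be arbitrarily small.

A plan is optimal if, for every other adapted feasible plan, the expected gain in \eqref{e:pref} up to date $T$ has nonpositive upper limit as $T\to\infty$. This is the usual notion when the series converge. A \emph{recursive competitive equilibrium} consists of Borel functions $p,c_i,y^i$ of $(x,z,\xi)$ that clear markets and, from every initial state, generate plans that are optimal at the resulting price process. We assume the following.
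\begin{enumerate}
\item[(L1)] $0<\beta_i<1$, and $u_i$ is strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$, with $u_i(0)=u_i(0+)\ge-\infty$ and $u_i'(0+)=\infty$.
\item[(L2)] The functions $d_0$, $e_i$, $u_i'(e_i/2)$ and $u_i'(Y)$ are tempered, and $d_1,\dots,d_k$ are moderate.
\item[(L3)] The function $w_i=\sum_{t\ge0}\beta_i^tQ^tl_i$ is moderate, where $l_i=Yu_i'(e_i)+k\chi_i$.
\end{enumerate}
Condition (L3) plays the role of the summability assumption (B6) of \cite{RZ}. It holds for any moderate $l_i$ if $\omega=1$. It also does so for the Gaussian process of Example \ref{E:VAR} when the spectral radius is below one, because $\sup_tQ^t(\omega^r)$ is then moderate. In particular, (L1)--(L3) hold for all CRRA utilities and all discount factors when the primitives are log-linear in such a process.

\begin{theorem}\label{T:Lucas}
Assume (L1)--(L3), with $\Delta$ and $\chi$ tempered. Then there is a recursive competitive equilibrium. If $k=0$, it can be chosen so that $y$ is nondecreasing in $x$ and the conclusions of Theorem \ref{T:main}(b) hold.
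\end{theorem}

\begin{proof}
\emph{The functions $H$ and $G$.} Let $m=(m^1,m^2)$ with $m^i\in\R^{k+1}$. For tempered functions $\rho_0,\dots,\rho_k$ chosen below, put
\[
\mu^1_j=m^1_j+\rho_j(-a_j)^+,\qquad\mu^2_j=m^2_j+\rho_j(a_j-1)^+,\qquad y=y(a).
\]
Then $\mu^i\ge m^i$ and $y^i\cdot\mu^i=y^i\cdot m^i$. Given $\mu^1_0,\mu^2_0>0$, define $c_1,c_2$ and $p$ by
\begin{equation}\label{e:static}
c_1+c_2=Y,\qquad p_0u_1'(c_1)=\mu^1_0,\qquad u_2'(c_2)\,p=\mu^2 .
\end{equation}
The solution is unique and continuous in $\mu$, because $u_1'(c)/u_2'(Y-c)$ decreases strictly from $\infty$ to $0$. Set $G^i=\beta_iu_i'(c_i)\delta$ and
\[
H_0=\frac{c_1+p\cdot(y^1-o)-x^1\cdot\delta-e_1}{\Delta},\qquad
H_j=\frac{\mu^2_j\,\mu^1_0/\mu^2_0-\mu^1_j}{\chi}\quad(j\ge1).
\]
By the definition of $Y$, replacing consumer $1$ by consumer $2$ in the formula for $H_0$ gives $1-H_0$. Hence $H=\xi$ implies both budget constraints and the first order conditions
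\begin{equation}\label{e:foc}
u_i'(c_i)\,p=\mu^i+\chi_i\,(0,\eta),\qquad i=1,2 .
\end{equation}

\emph{Hypothesis (B2).} Let
\[
\bar u_i=u_i'(e_i/2)+\frac{2w_i}{e_i},\qquad
\bar g_i=\bar u_i\Big(\frac{w_1}{u_1'(Y)}+\frac{w_2}{u_2'(Y)}\Big).
\]
Define $\Gamma(x,z)$ by the inequalities
\begin{equation}\label{e:Gamma}
\beta_iu_i'(Y)\,d\le g^i\le\beta_i\bar g_i\one,\qquad x^i\cdot g^i\le\beta_iw_i,\qquad i=1,2 .
\end{equation}
The lower bound serves as $g^0$, since $u_i'(Y)\one\cdot d\le w_i\le\bar g_i$. On $D(z)$ we have
\[
0\le m^i_j\le\bar m:=Q(\bar g_1+\bar g_2),\qquad m^i_0\ge\beta_iQ\big(u_i'(Y)d_0\big),\qquad y^i\cdot m^i\le\beta_iQw_i=w_i-l_i .
\]
Suppose that $H\in\Xi$. Multiplying \eqref{e:budget} by $u_i'(c_i)$, and using \eqref{e:foc} and $p\ge0$, we obtain
\[
0\le u_i'(c_i)\,x^i\cdot\delta\le(c_i-e_i)u_i'(c_i)+w_i-Yu_i'(e_i)\le w_i .
\]
This is the last inequality in \eqref{e:Gamma}. Dividing by $u_i'(c_i)\ge u_i'(Y)$ and adding over $i$ gives $\one\cdot\delta\le\sum_iw_i/u_i'(Y)$. If $c_i\le e_i/2$, the same display gives $u_i'(c_i)\le2w_i/e_i$. So $u_i'(c_i)\le\bar u_i$ in all cases, and $G\in\Gamma(x,z)$.

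\emph{Hypothesis (B5).} If $a_0=-1$, then $u_1'(c_1)\ge u_2'(Y)\rho_0/\bar m$. If $a_0=2$, then $u_2'(c_2)\ge u_1'(Y)\rho_0/\bar m$. Choose $\rho_0$ tempered and so large that, in these two cases respectively,
\[
u_i'(c_i)\ge u_i'(e_i/2)+k(\bar m+\chi)/e_i .
\]
The consumer concerned then has $y^i_0=0$ and $c_i\le e_i/2$. Suppose also that $(H_1,\dots,H_k)\in(0,1)^k$. If $j\ge1$ and $y^i_j>1/2$, then $\mu^i_j=m^i_j$, and \eqref{e:foc} gives $p_j\le e_i/k$. Hence $c_i+p\cdot(y^i-o)\le e_i$. So $H_0\le0$ at $a_0=-1$ and $H_0\ge1$ at $a_0=2$.

With $\rho_0$ fixed, each $\mu^i_0$ lies between two tempered functions. So $1/R\le\mu^1_0/\mu^2_0\le R$ for some tempered $R$. The choice $\rho_j=R(\bar m+\chi)$ gives (B5) for $j\ge1$.

\emph{Hypotheses (B3) and (B4).} The first is immediate, with $s=(d_1,\dots,d_k)/\Delta$. Some consumer has $c_i\ge e_i/2$, so
\[
\min_i\mu^i_0/u_i'(e_i/2)\le p_0\le\mu^1_0/u_1'(Y).
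\]
By \eqref{e:static}, $p_0$ is increasing and homogeneous of degree one in $(\mu^1_0,\mu^2_0)$. Hence $\log p_0$ is $1$-Lipschitz in $(\log\mu^1_0,\log\mu^2_0)$. It follows that $G^i=\beta_i\mu^i_0\delta/p_0$ and $H_1,\dots,H_k$ have moderate bounds and moderate Lipschitz constants. Finally, $H_0$ is continuous, and it is affine in $\theta$ with slope $-(p_0+d_0)/\Delta$.

Theorem \ref{T:main} now applies. Markets clear by construction, and the plans are optimal by Lemma \ref{L:opt}. If $k=0$, then $H_0$ decreases in $x$, so the smallest solution is nondecreasing in $x$.
\end{proof}

With low risk aversion the transitory shock can be removed, and the equilibrium is continuous. The next result includes logarithmic utility with an arbitrary finite Markov chain.

\begin{theorem}\label{T:low}
Let $k=0$ and $\Delta=0$, and assume (L1)--(L3). Suppose that $c\mapsto(c-e_i(z))u_i'(c)$ is strictly increasing on $(0,Y(z))$ for all $i$ and $z$, as it is when relative risk aversion is at most one. Then there is a recursive competitive equilibrium that depends only on $(x,z)$ and is continuous in $x$.
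\end{theorem}

\begin{proof}
We keep the preceding notation and drop the asset index. We apply Theorem \ref{T:FP} to the functions $x^iG^i$. Let $\F(z)$ be the set of continuous pairs $f=(f_1,f_2)$ such that $f_i$ is nondecreasing in $x^i$, the ratio $f_i/x^i$ is nonincreasing in $x^i>0$, and
\[
\beta_iu_i'(Y)\,d\,x^i\le f_i\le\beta_i\min\{w_i,\bar g_ix^i\}.
\]
These conditions imply $\Lip f_i\le\bar g_i$, so $\F(z)$ is compact and convex. The lower bound is an element of $\F$. For $F\in Q\F$, let $M^i=F_i/x^i$, extended by continuity to $x^i=0$. Then $M(x,z)\in\overline\Gamma(x,z)$.

Fix $z$. For every $a\in\R$, define $\mu$, $c_i$ and $p$ as before, with $m=M(y(a),z)$. Let
\[
n_i=(c_i-e_i)u_i'(c_i)+y^i\mu^i,\qquad\gamma_i=\mu^i+d\,u_i'(c_i)=G^i/\beta_i .
\]
The budget constraint of consumer $i$ is $n_i=x^i\gamma_i$, and either one implies the other. Note that $y^i\mu^i=F_i(y,z)$.

As functions of $a$, $\mu^1$ is nonincreasing and $\mu^2$ is nondecreasing, so $c_1$ is nondecreasing. Hence $n_1,\gamma_2$ are nondecreasing and $n_2,\gamma_1$ are nonincreasing. In fact $n_1$ is strictly increasing. Indeed, if $c_1$ is constant on an interval, then so are $\mu^1$ and $\mu^2$. The interval then lies in $[0,1]$, where $y^1\mu^1=a\mu^1$ increases strictly.

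Thus $n_1-x\gamma_1$ has at most one zero in $\R$. The verification of (B5) above shows that it is nonpositive at $a=-1$ and nonnegative at $a=2$. Its zero $\alpha(x,z)\in A$ is Borel, and it is continuous and nondecreasing in $x$. The verification of (B2) used only \eqref{e:budget} and \eqref{e:foc}, so \eqref{e:Gamma} holds at $\alpha$. Therefore the pair $x^iG^i=\beta_in_i$, evaluated at $\alpha$, belongs to $\F(z)$. Let $T_z(F)$ consist of this pair. Then (I) holds.

To check (II), let $F^{(j)}(\cdot,z)\to F(\cdot,z)$ uniformly and fix $x$. The corresponding solutions $(y,\mu)$ stay in a compact subset of $[0,1]\times(0,\infty)^2$. Any limit point satisfies the budget constraints and $y^i\mu^i=F_i(y,z)$. If $y^i=0$, monotonicity gives $\mu^i\ge M^i(\tilde y,z)$ whenever $\tilde y^i>0$, and hence $\mu^i\ge M^i(y,z)$. So the limit point is generated by some $a\in\R$, which must be $\alpha(x,z)$. This proves (II).

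At the fixed point, $M^i=QG^i$ for $x^i>0$, with $G^i$ evaluated at $\alpha$. The equality extends to $x^i=0$ by continuity and dominated convergence. Lemma \ref{L:opt} completes the proof.
\end{proof}

\subsection{Overlapping generations}
One consumer is born in each period, lives for three periods, and maximizes the expectation of $u_1(c_1)+u_2(c_2)+u_3(c_3)$. Incomes at the three ages are $e_1$, $e_2+(1-\xi)\Delta$ and $e_3$. The only asset is a tree in unit supply, with dividend $d$ and no short sales. At the start of a period the middle-aged own $x$ shares and the old own $1-x$. After trading, the young hold $y$ and the middle-aged hold $1-y$. Recursive competitive equilibrium is defined as before.

\begin{theorem}\label{T:OLG}
Let $d,e_1,e_2,e_3,\Delta$ be tempered. Let each $u_i$ be twice continuously differentiable, with $u_i'>0$ and relative risk aversion between two positive constants. Then there is a recursive competitive equilibrium for which the conclusions of Theorem \ref{T:main}(b) hold.
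\end{theorem}

\begin{proof}
Take $k=0$ and $n=2$. Let $\mu_1=m_1+\rho(-a)^+$ and $\mu_2=m_2+\rho(a-1)^+$, with $\rho$ chosen below. Define $p$, $c_2$ and $c_3$ successively by
\[
p\,u_1'(e_1-py)=\mu_1,\qquad p\,u_2'(c_2)=\mu_2,\qquad c_3=e_3+(1-x)(p+d),
\]
and set $c_1=e_1-py$,
\[
H=1-\frac{c_2+p(1-y)-x(p+d)-e_2}{\Delta},\qquad G=(p+d)\big(u_2'(c_2),u_3'(c_3)\big).
\]
Let $Y=e_1+e_2+e_3+\Delta+d$ and $w=Yu_3'(e_3)$. Define $\Gamma(x,z)$ by $d\,u_{i+1}'(Y)\le g_i\le\bar g$ for $i=1,2$, and $(1-x)g_2\le w$, where
\[
\bar g=\Big(d+e_1+\frac{Qw}{u_2'(Y)}\Big)\Big(u_2'(e_2/2)+\frac{2Qw}{e_2}+u_3'(e_3)\Big).
\]
The lower bound serves as $g^0$.

If $0<H<1$, the three budget constraints hold with $\xi=H$, so every $c_i\le Y$. Then $(1-x)G_2=(c_3-e_3)u_3'(c_3)\le w$. Also
\[
p(1-y)u_2'(c_2)=(1-y)m_2\le Qw .
\]
Since $py<e_1$, this gives $p\le e_1+Qw/u_2'(Y)$. If $c_2\le e_2/2$, then $p(1-y)\ge e_2/2$, and so $u_2'(c_2)\le2Qw/e_2$. Hence (B2) holds.

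Take $\rho=u_1'(e_1)\,Q\bar g/u_2'(Y)+e_1u_2'(e_2)$. At $a=-1$ we have $y=0$ and $p\ge\rho/u_1'(e_1)$, so $c_2\ge Y$ and $H\le0$. At $a=2$ we have $y=1$ and $p<e_1$, so $c_2\le e_2$ and $H\ge1$. This is (B5).

On $D(z)$ each $\mu_i$ lies between tempered functions. So does $p$, because
\[
\min\{e_1/2,\ \mu_1/u_1'(e_1/2)\}\le p\le\mu_1/u_1'(e_1).
\]
Let $R=-u_1''(c_1)/u_1'(c_1)$, and let $\bar\gamma$ be an upper bound on relative risk aversion. Implicit differentiation gives $0<\partial\log p/\partial\log\mu_1\le1$ and
\[
\Big|\frac{\partial\log p}{\partial y}\Big|=\frac{Rp}{1+Rpy}\le\frac{2p\max\{1,\bar\gamma\}}{e_1}.
\]
For the last inequality, distinguish the cases $py\ge e_1/2$ and $c_1\ge e_1/2$. Now $G_1=\mu_2(1+d/p)$, $|u_3''(c_3)|\le\bar\gamma u_3'(e_3)/e_3$, and $H$ is affine in $x$ with slope $(p+d)/\Delta$. So (B4) holds.

Theorem \ref{T:main} gives functions that satisfy market clearing, the budget constraints, and the first order conditions with complementary slackness. Optimality follows from the computation in Lemma \ref{L:opt}, applied to the remaining dates of life, at the last of which holdings are zero.
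\end{proof}

\section{Conclusions}\label{S:Con}
We have shown that arbitrarily small transitory risk is enough for the existence of recursive equilibrium on the natural state space in a class of models with deterministic asset accumulation and unbounded shocks. The class contains the Lucas economy with two consumers and the overlapping generations economy with three-period lives. A square root bound on total variation takes the place of the contraction property of the Bellman operator.

We do not claim that equilibrium is unique. Outside Theorem \ref{T:low}, expectations are Lipschitz in the state, but prices and policies may be discontinuous. The main open problem is to treat more than two infinitely lived consumers, or several long-lived assets. Hypothesis (B3) then fails, and a multidimensional counterpart of Lemma \ref{L:avg} would be needed.

\appendix
\section{Proofs of auxiliary results}\label{A:proofs}

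\begin{proof}[Proof of Lemma \ref{L:sel}]
Constants $C$ depend only on $k$ and $\phi$. Let
\[
\Sigma=\{(a,M(y(a))):a\in A\}\subseteq D(z).
\]
If $k=0$, then $\Sigma$ is a curve of length at most $3+V$, and $S$ is nonempty by (B5). Parametrize $\Sigma$ by arc length, and keep it constant after its end point up to $N=\lceil3+V\rceil$. Lemma \ref{L:avg} gives the result.

Let $k\ge1$. Put $\widehat H=(H_1,\dots,H_k)$ and $\Sigma_\eta=\Sigma\cap\{\widehat H=\eta\}$ for $\eta\in(0,1)^k$. Write $a=(a_0,\hat a)$, and consider the map that sends $a$ to the projection of $\hat a+\eta-\widehat H(a,M(y(a)),z)$ onto $[-1,2]^k$. By (B5), $\hat a$ is a fixed point exactly when $\widehat H=\eta$. \cite{Browder} proves that the fixed points of a continuous family of self-maps of a cube, indexed by a compact interval, contain a compact connected set that projects onto the interval. So $\Sigma_\eta$ contains a compact connected set meeting the faces $a_0=-1$ and $a_0=2$. By (B5), $H_0$ takes every value of $(0,1)$ on this set. Hence $S$ is nonempty.

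Let $\mathcal H^j$ denote Hausdorff measure. By the area formula and Hadamard's inequality,
\[
\mathcal H^{k+1}(\Sigma)\le\int_A\prod_{j=0}^k\big(1+|\partial_j(M\circ y)|\big)\,da\le3^k(1+\Lambda)^k(3+V).
\]
Eilenberg's inequality \citep[2.10.25]{Federer} then gives
\[
\int_{(0,1)^k}\mathcal H^1(\Sigma_\eta)\,d\eta\le C(\Lip\widehat H)^k\,\mathcal H^{k+1}(\Sigma)\le C\ell .
\]
In a compact connected set of finite $\mathcal H^1$ measure, any two points are joined by an arc whose length is at most that measure \citep[Chapter 3]{Falconer}.

Let $N(\eta)$ be the least integer $N\ge1$ for which a $1$-Lipschitz path $\gamma:[0,N]\to\Sigma_\eta$ runs from the face $a_0=-1$ to the face $a_0=2$. Then $N(\eta)\le1+\mathcal H^1(\Sigma_\eta)$. For each $N$, such paths lie in a fixed compact set of continuous functions, and the set of pairs $(\eta,\gamma)$ is closed. So $N(\cdot)$ is Borel, and we may choose $\gamma_\eta$ in a Borel manner wherever $N(\eta)<\infty$. Since $\phi$ is bounded, $\E N(\eta)\le C\ell$.

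Let $\tau_\eta(\theta,v)$ be the first $t$ with $h(\theta,\gamma_\eta(t),z)=v$, or $N(\eta)$ if there is none. Define
\[
f_\eta(\theta,b)=\int_\R G\big(\theta,\gamma_\eta(\tau_\eta(\theta,v)),z\big)\,\phi(v-b\cdot s)\,dv .
\]
For fixed $b$, Lemma \ref{L:avg} applies along $\gamma_\eta$ to $h-b\cdot s$. It gives $\Lip_\theta f_\eta\le CK^2N(\eta)$ and $\TV_\theta f_\eta\le CK^2\sqrt{N(\eta)}$. Since $\int|\phi(v-c)-\phi(v-c')|\,dv\le|c-c'|\TV\phi$, we also have $\Lip_bf_\eta\le CK^2$.

Let $f$ be the expectation of $f_\eta$ over $\eta$. Then $f(x)\in J(x,z;M)$ by construction, and \eqref{e:bounds} follows from $\E\sqrt{N}\le\sqrt{\E N}$.
\end{proof}

\begin{lemma}\label{L:opt}
The plans constructed in Theorems \ref{T:Lucas} and \ref{T:low} are optimal.
\end{lemma}

\begin{proof}
Fix an initial state and a consumer, and drop the index $i$. Along the constructed process let
\[
\psi_t=\beta^tu'(c_t),\qquad v_t=\beta^t\chi(z_t)(0,\eta_t),\qquad I_t=e(z_t)+\zeta_t\Delta(z_t)+p_t\cdot o .
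\]
By \eqref{e:foc} and $u'(c_t)\le\bar u(z_t)$, the product $\psi_tI_t$ is bounded by a moderate function of $z_t$. So it is integrable.

Let $(\tilde c_t,\tilde y_t)$ be a feasible plan with $\tilde y_{-1}=x_0$. Multiplying its budget constraint by $\psi_t$ and using \eqref{e:foc} gives
\[
\psi_t\tilde c_t+v_t\cdot\tilde y_t+\beta^t\mu_t\cdot\tilde y_t=\psi_tI_t+\psi_t\delta_t\cdot\tilde y_{t-1}.
\]
All terms are nonnegative. For $t\ge1$ we have $\E_{t-1}(\psi_t\delta_t)=\beta^{t-1}m_{t-1}\le\beta^{t-1}\mu_{t-1}$. By induction all terms are integrable, and
\[
\E\sum_{t=0}^T(\psi_t\tilde c_t+v_t\cdot\tilde y_t)+\beta^T\E(\mu_T\cdot\tilde y_T)\le\psi_0\delta_0\cdot x_0+\E\sum_{t=0}^T\psi_tI_t .
\]
For the constructed plan this is an equality, because $\mu_t\cdot y_t=m_t\cdot y_t$. By the concavity of $u$, the expected gain from the alternative plan up to date $T$ is therefore at most
\[
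\beta^T\E(m_T\cdot y_T)\le\beta^TQ^Tw(z_0)=\sum_{t\ge T}\beta^tQ^tl(z_0).
\]
This tends to zero by (L3).
\end{proof}

\section{Nonexistence without the transitory shock}\label{A:ex}
Let $Z$ be a single point, $k=0$, $n=1$ and $\Gamma=\overline\Gamma=[-1,1]$. Choose a smooth function $\psi:[0,1]\times[-1,1]\to[0,1]$ with
\[
\psi(x,m)=x\quad\text{if }0.3\le x\le0.5,\qquad
\psi(x,m)=0.4-\frac{m-x/2}{20}\quad\text{if }x\ge0.9 .
\]
Let $H=\frac12+a-\psi(x,m)$, and let $G$ be the projection of $m+x-0.4$ onto $[-1,1]$. Hypotheses (B1)--(B5) hold.

Suppose now that $\xi$ is the constant $1/2$. A recursive equilibrium would assign to each $x$ a next state $y$ with $y=\psi(x,M(y))$ and $M(x)=G(x,M(y))$. For $x\in[0.3,0.5]$ we get $y=x$. Hence $M=-1$ on $[0.3,0.4)$ and $M=1$ on $(0.4,0.5]$.

For $x\ge0.9$ the next state lies in $[0.3,0.5]$. If $y>0.4$, then $\psi(x,M(y))<0.4$, and if $y<0.4$, then $\psi(x,M(y))>0.4$. So $y=0.4$ and $M(0.4)=x/2$. This cannot hold for all $x\ge0.9$. Thus no recursive equilibrium exists, even a discontinuous one.

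\end{document}
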